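\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\udens}{\overline{\mathrm{dens}}}
\newcommand{\ldens}{\underline{\mathrm{dens}}}

\numberwithin{equation}{section}

\begin{document}

\title[Chaos without frequent hypercyclicity]{Chaos without frequent hypercyclicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Menet's theorem that $\ell^1$ supports a chaotic operator which is neither $\U$-frequently hypercyclic nor distributionally chaotic. The operator is an infinite tensor product of periodic $3\times 3$ matrices. Its chaoticity is read off one formula, and both negative properties come from an estimate on the time that a sinusoid spends near zero.
\end{abstract}

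\maketitle

\section{Introduction}

An operator $T$ on a real or complex separable Banach space $X$ is \emph{hypercyclic} if some vector $u$, called a hypercyclic vector, has a dense orbit $\{T^nu:n\ge0\}$. It is \emph{chaotic} if, in addition, its periodic points are dense in $X$. The books \cite{BMbook,GP} give the general theory.

A dense orbit may be asked to visit open sets often. Write $\ldens(A)$ and $\udens(A)$ for the lower and upper limits of $\#(A\cap[0,N))/N$ as $N\to\infty$. Following Bayart and Grivaux \cite{BG06}, $T$ is \emph{frequently hypercyclic} if there is a vector $u$ such that $\ldens\{n:T^nu\in U\}>0$ for all non-empty open sets $U$. The same condition with $\udens$ defines the weaker notion of \emph{$\U$-frequent hypercyclicity}, due to Shkarin \cite{Shkarin}. Densities also appear in the notion of chaos of Schweizer and Sm\'{\i}tal \cite{SS}: $T$ is \emph{distributionally chaotic} if there are $\varepsilon>0$ and an uncountable set $\Gamma\subset X$ such that every difference $u$ of two distinct points of $\Gamma$ satisfies
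\[
\ldens\{n:\|T^nu\|<\varepsilon\}=0\quad\text{and}\quad \udens\{n:\|T^nu\|<\tau\}=1\ \text{ for all }\tau>0.
\]

For weighted shifts on $\ell^p$, chaos and frequent hypercyclicity coincide \cite{BR}. Bayart and Grivaux \cite[Question 6.4]{BG07} asked whether chaos always implies frequent hypercyclicity. Bernardes, Bonilla, M\"uller and Peris \cite[Problem 37]{BBMP} asked whether it implies distributional chaos. Menet settled both questions with one example.

\begin{theorem}[Menet \cite{Menet}]\label{main}
The real or complex space $\ell^1$ supports a chaotic operator which is neither $\U$-frequently hypercyclic nor distributionally chaotic. Such an operator is, in particular, not frequently hypercyclic.
\end{theorem}

Grivaux, Matheron and Menet \cite{GMM} developed this example into the theory of operators of C-type, from which, to our knowledge, the later proofs derive. Bayart and Matheron \cite{BM26} recently described the construction as rather difficult and expressed the wish for a simple example.

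The aim of this note is to provide one. The proof occupies Section~\ref{proof}. Apart from the Hahn--Banach theorem, it quotes only Birkhoff's transitivity theorem. Section~\ref{remarks} gives explicit parameters and treats $c_0$ and $\ell^p$.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Construction of the operator $T$}

Menet's operator is assembled from longer and longer weighted cycles, each of which feeds an earlier one. We keep two of his ideas. The operator is periodic, with nested periods, on an increasing chain of finite-dimensional subspaces; and a block can act on the earlier ones only by being large itself most of the time. In \cite{Menet}, the second idea is exploited by following, along each orbit, a recursively chosen sequence of blocks and of times at which one block starts to cancel another. Here it takes a form that needs no such selection: \emph{adding a block to a vector rarely decreases the norm of its orbit} (Claim~\ref{monotone}). Our blocks are also different. They form an infinite product of finite periodic systems, a structure shared with the diagonal translation operators of \cite{BM26}.

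Let $E$ be a finite-dimensional normed space and let $m\ge2$. We give $E^3$ the norm $\|x\|+\|y\|+\|z\|$ and consider the linear system
\begin{equation}\label{ode}
x'=\frac{z}{m},\qquad y'=-\frac{z}{m^2},\qquad z'=m^2y .
\end{equation}
Its flow is the group of maps $A_m(s):(x,y,z)\mapsto(x(s),y(s),z(s))$, $s\in\R$, where
\[
z(s)=z\cos s+m^2y\sin s,\qquad y(s)=y\cos s-\frac{z}{m^2}\sin s,\qquad x(s)=x+m\,(y-y(s)).
\]
These maps fix the vectors $(x,0,0)$, and
\begin{equation}\label{flow}
A_m(\pi)(x,y,z)=(x+2my,-y,-z),\qquad A_m(2\pi)=I,\qquad \|A_m(s)\|\le e^{m^2|s|}.
\end{equation}
The inequality holds because the right-hand side of \eqref{ode} is an operator of norm at most $m^2$. Thus a half-turn converts a small $y$ into a displacement $2my$ of $x$. On the way, however, $z(s)$ is usually much larger than this displacement.

For $k\ge0$, let $X_k\subset\ell^1$ be the space of sequences supported on the first $3^k$ coordinates, and let $P_k$ be the coordinate projection onto $X_k$. Cutting these coordinates into three consecutive parts of equal length identifies $X_k$ isometrically with $X_{k-1}^3$. A vector $x\in X_{k-1}$ then becomes $(x,0,0)$.

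We define by induction continuous groups $(S_k(t))_{t\in\R}$ of operators on $X_k$, and positive integers $p_k$ with $S_k(2p_k)=I$. By periodicity, the constants
\[
C_k:=\sup_{t\in\R}\|S_k(t)\|\ge1
\]
will be finite. Start with $S_0(t)=I$ and $p_0=1$. At step $k\ge1$, choose $m_k$ and then $p_k$ so that
\begin{equation}\label{param}
m_k\ge 6\cdot2^k\,C_{k-1}^2,\qquad p_k\ge 2^k\pi m_k^2,\qquad p_k\text{ is a multiple of }2p_{k-1}.
\end{equation}
Using the flow $A_{m_k}$ with $E=X_{k-1}$, put
\begin{equation}\label{def}
S_k(t)(x,y,z):=\big(S_{k-1}(t)x(s),\,S_{k-1}(t)y(s),\,S_{k-1}(t)z(s)\big),\qquad s=\frac{\pi t}{p_k}.
\end{equation}
In other words, $S_k(t)=S_{k-1}(t)\otimes A_{m_k}(\pi t/p_k)$. Since $A_{m_k}(s)$ is given by a scalar $3\times3$ matrix, it commutes with the action of $S_{k-1}(t)$ on the three components. Hence $S_k$ is a continuous group. It extends $S_{k-1}$, and \eqref{flow} and \eqref{param} give
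\[
S_k(2p_k)=I\qquad\text{and}\qquad \|S_k(t)\|\le e^{2^{-k}|t|}\,\|S_{k-1}(t)\|.
\]
The groups $S_k$ therefore have a common extension to a group $(S(t))_{t\in\R}$ of operators on $\ell^1$, with $\|S(t)\|\le e^{|t|}$. Our operator is
\[
T:=S(1).
\]

\subsection{$T$ is chaotic}

\begin{claim}\label{chaos}
$T$ is hypercyclic and has a dense set of periodic points.
\end{claim}

\begin{proof}
As $T^{2p_k}=I$ on $X_k$, all finitely supported sequences are periodic.

By Birkhoff's theorem \cite[Theorem 1.2]{BMbook}, $T$ is hypercyclic provided that, for all non-empty open sets $U$ and $V$, some $T^n(U)$ meets $V$. Pick finitely supported $u\in U$ and $v\in V$. For $k$ so large that $u,v\in X_{k-1}$, let $y_k=(v-u)/(2m_k)$. Since $S_{k-1}(p_k)=I$, the first identity in \eqref{flow} gives
\[
T^{p_k}(u,y_k,0)=(v,-y_k,0)\quad\text{in }X_k=X_{k-1}^3.
\]
As $\|y_k\|\to0$, for large $k$ we have $(u,y_k,0)\in U$ and $(v,-y_k,0)\in V$.
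\end{proof}

\subsection{$T$ is not $\U$-frequently hypercyclic}

Let $\lambda$ denote Lebesgue measure. We begin with a property of the flow $A_m$. It is a very elementary case of the Remez-type estimates for exponential polynomials (see \cite{Nazarov}), and we prove it directly.

\begin{claim}\label{sine}
For every solution of \eqref{ode} in $E^3$ and all $\kappa,\sigma>0$,
\[
\lambda\big\{s\in[0,\sigma]:\|z(s)\|<\kappa\,\|x(s)-x(0)\|\big\}\le\frac{6\kappa}{m}\,\sigma .
\]
\end{claim}

\begin{proof}
Let $r=\|z(\alpha)\|$ be the maximum of $\|z(s)\|$ on $\R$. If $r=0$, then $x(s)$ is constant and the set is empty, so assume that $r>0$. Take a real-linear functional $\varphi$ of norm $1$ with $\varphi(z(\alpha))=r$. The function $\varphi(z(s))$ is a linear combination of $\cos s$ and $\sin s$ which attains its maximum $r$ at $\alpha$. It is thus equal to $r\cos(s-\alpha)$, whence
\[
\|z(s)\|\ge r\,|\cos(s-\alpha)|.
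\]
On the other hand, $m\,(x(s)-x(0))=\int_0^s z=z(s-\frac\pi2)-z(-\frac\pi2)$, so that
\[
\|x(s)-x(0)\|\le \frac rm\min(\sigma,2)\qquad\text{for }s\in[0,\sigma].
\]
Every $s$ in our set therefore satisfies $|\cos(s-\alpha)|<\delta$, where $\delta=\frac\kappa m\min(\sigma,2)$. In any interval of length $\pi$, this inequality holds on a set of measure $2\arcsin(\min(\delta,1))\le\pi\delta$. Covering $[0,\sigma]$ by at most $1+\sigma/\pi$ such intervals, we get a total measure of at most
\[
\pi\delta+\sigma\delta\le\frac\kappa m(\pi\sigma+2\sigma)\le\frac{6\kappa}{m}\,\sigma.\qedhere
\]
\end{proof}

\begin{claim}\label{monotone}
Let $u\in\ell^1$ and $k\ge1$. The set
\[
B_k:=\{t\ge0:\|S(t)P_ku\|<\|S(t)P_{k-1}u\|\}
\]
satisfies $\lambda(B_k\cap[0,N])\le2^{-k}N$ for every $N>0$.
\end{claim}

\begin{proof}
Write $P_ku=(x,y,z)$, so that $P_{k-1}u=x$, and let $C=C_{k-1}$. On $X_{k-1}$, both $S(t)$ and its inverse have norm at most $C$. With $s=\pi t/p_k$, formula \eqref{def} thus gives
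\begin{align*}
\|S(t)P_ku\|&\ge\|S(t)x(s)\|+\|S(t)z(s)\|\\
&\ge\|S(t)x\|-C\|x(s)-x\|+C^{-1}\|z(s)\|.
\end{align*}
If $t\in B_k$, it follows that $\|z(s)\|<C^2\|x(s)-x\|$. By Claim~\ref{sine}, such times $t$ fill a proportion at most $6C^2/m_k\le2^{-k}$ of $[0,N]$.
\end{proof}

This bound holds for every $N$, and not only asymptotically. We can therefore sum it over all the blocks.

\begin{claim}\label{key}
For all $u\in\ell^1$ and all integers $k\ge0$ and $N\ge1$,
\[
\#\Big\{0\le n<N:\|T^nu\|<\frac{\|P_ku\|}{eC_k}\Big\}\le2^{-k}N.
\]
\end{claim}

\begin{proof}
Let $B=\bigcup_{l>k}B_l$. By Claim~\ref{monotone}, $\lambda(B\cap[0,N])\le2^{-k}N$. If $t\ge0$ is not in $B$, then the sequence $(\|S(t)P_lu\|)_{l\ge k}$ is non-decreasing. Its limit is $\|S(t)u\|$, so
\begin{equation}\label{lower}
\|S(t)u\|\ge\|S(t)P_ku\|\ge\frac{\|P_ku\|}{C_k}.
\end{equation}
Now suppose that $\|T^nu\|<\|P_ku\|/(eC_k)$. Since $\|S(t)u\|\le e\|T^nu\|$ for $t\in[n,n+1)$, inequality \eqref{lower} fails on this whole interval, which is then contained in $B$. At most $2^{-k}N$ integers $n\in[0,N)$ can have this property.
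\end{proof}

\begin{claim}\label{ufhc}
If $u$ is a hypercyclic vector for $T$, then $\udens\{n:\|T^nu\|<1\}=0$. Consequently, $T$ is not $\U$-frequently hypercyclic.
\end{claim}

\begin{proof}
Fix $k\ge0$. Since the orbit of $u$ is dense, $\|P_kT^ju\|>eC_k$ for some $j$. Claim~\ref{key}, applied to $T^ju$, shows that $\udens\{n:\|T^{n+j}u\|<1\}\le2^{-k}$. Upper density is invariant under translation and $k$ is arbitrary, so the first assertion follows. Thus no dense orbit visits the open unit ball with positive upper density.
\end{proof}

\subsection{$T$ is not distributionally chaotic}

\begin{claim}\label{dc}
For each $u\ne0$ there is $\tau>0$ such that $\udens\{n:\|T^nu\|<\tau\}\le\frac12$. Consequently, $T$ is not distributionally chaotic.
\end{claim}

\begin{proof}
Choose $k\ge1$ with $P_ku\ne0$, put $\tau=\|P_ku\|/(eC_k)$, and apply Claim~\ref{key}. Distributional chaos would require a non-zero vector for which this upper density equals $1$ for all $\tau>0$.
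\end{proof}

Claims~\ref{chaos}, \ref{ufhc} and \ref{dc} together prove Theorem~\ref{main}.

\section{Conclusion and remarks}\label{remarks}

The operator $T$ is invertible, and it can be made explicit. The formulas for $A_m$ give $\|A_m(s)\|\le(m+1)^2\le m^3$ for $m\ge3$, so that $C_k\le(m_1\cdots m_k)^3$. Conditions \eqref{param} are therefore met by $m_k=2^{8^k}$ and $p_k=m_k^3$.

The conclusion of Claim~\ref{ufhc} cannot be strengthened to zero upper Banach density. Indeed, Menet \cite{Menet} also showed that chaotic operators are \emph{reiteratively hypercyclic}: some orbit visits each non-empty open set $U$ with positive upper Banach density. His argument is already very short. If $v\in U$ has period $d$, then for each $L$ a dense orbit enters the neighbourhood $\bigcap_{l=0}^LT^{-ld}(U)$ of $v$. The times of its visits to $U$ thus contain arbitrarily long progressions of step $d$.

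Finally, it is observed in \cite{Menet} that Theorem~\ref{main} remains true on $Y=c_0$ and on $Y=\ell^p$, $1<p<\infty$. Our proof covers these spaces too, with the help of an auxiliary norm. Let $\|\cdot\|_w=\|\cdot\|$ on $X_0$, and
\[
\|(x,y,z)\|_w=\|x\|_w+2^{-k}\big(\|y\|_w+\|z\|_w\big)\quad\text{on }X_k.
\]
Then $\|u\|_w=\sum_iw_i|u_i|$, with positive weights of sum $\prod_{k\ge1}(1+2^{1-k})\le e^2$. So this norm extends to $Y$, and $\|u\|_w\le e^2\|u\|_Y$. Carry out the construction with $C_k$ computed for $\|\cdot\|_w$ and with $m_k\ge6\cdot4^kC_{k-1}^2$.

For the norm of $Y$, the right-hand side of \eqref{ode} still has norm at most $m^2$. Hence $\|S(t)\|\le e^{|t|}$ on $Y$, and Claim~\ref{chaos} is unchanged. Claim~\ref{monotone} holds for $\|\cdot\|_w$: in its proof the terms containing $z(s)$ acquire a factor $2^{-k}$, and one applies Claim~\ref{sine} with $\kappa=2^kC^2$. Inequality \eqref{lower} becomes
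\[
e^2\|S(t)u\|_Y\ge\|S(t)u\|_w\ge\frac{\|P_ku\|_w}{C_k}.
\]
This gives Claim~\ref{key} for $\|T^nu\|_Y$, with the threshold $\|P_ku\|_w/(e^3C_k)$. Claims~\ref{ufhc} and \ref{dc} follow as before.

\end{document}
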